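\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\hs}{\mathcal{H}_{(S)}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\pth}[1]{\stackrel{#1}{\longrightarrow}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{Hopf Dyson-Schwinger systems with operators of arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

ABSTRACT. Foissy classified the systems of combinatorial Dyson-Schwinger equations which generate a Hopf subalgebra, assuming that every equation contains an insertion operator of degree $1$. We work without this assumption. A strongly connected system, with any number of coupling constants, is Hopf if, and only if, it is fundamental or cyclic. For one coupling constant and any graph of dependence, we construct all the Hopf systems whose unknowns have a non-zero component in every large degree; this strictly contains the earlier setting. If the components are only required to be non-zero in the degrees divisible by some integer, we obtain the same list of formal series, with linear conditions on their parameters. Without this last hypothesis, every polynomial whose set of monomials is closed under division occurs in a Hopf system.

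\tableofcontents

\section*{Introduction}

The Green functions of a Quantum Field Theory, seen as series of Feynman graphs, are the solution of a system of fixed-point equations built from insertion operators. When the homogeneous components of these series generate a Hopf subalgebra, renormalization can be carried out on the Green functions themselves. As the insertion operators are $1$-cocycles, the question is usually lifted to the Connes-Kreimer Hopf algebra of decorated rooted trees \cite{BK,CK}, where the system takes the form:
$$(S):\quad \forall i\in I,\quad x_i=\sum_{q\in J_i}B_{(i,q)}\big(f_{i,q}(x_j,\,j\in I)\big).$$
Here $B_{(i,q)}$ is a grafting operator of degree $q$, and $f_{i,q}$ is a formal series in variables $h_j$. For instance, $\varphi^4$ theory without tadpoles leads to:
\begin{equation}\label{phi4}
x_1=\sum_{q\in J_1}B_{(1,q)}\left(\frac{(1+x_1)^{q+1}}{(1-x_2)^{2q}}\right),\qquad
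x_2=B_{(2,2)}\left(\frac{(1+x_1)^2}{(1-x_2)^3}\right).
\end{equation}

Foissy determined the Hopf systems in the case of one equation with one operator in \cite{F1}, and of one operator per equation in \cite{F2}. In \cite{F3} he treated all single equations, and the systems in which every equation has an operator of degree $1$, carrying a non-constant series. His method for systems is to truncate at degree $1$ and to apply \cite{F2}, so it does not reach systems shaped like (\ref{phi4}). In \cite{F4} he allowed $N$ coupling constants, that is, degrees in $\N^N$. He classified there the pre-Lie algebras whose structure constants are affine in the degree, deduced a family of Hopf systems, and gave multigraded cyclic systems. It is also well known that an invariant charge makes a system Hopf; see \cite{BK,vS,Yeats}, and \cite{OHY} for the link with the renormalization group. To our knowledge, no converse has been proved for systems outside the setting of \cite{F2,F3}. The purpose of this text is to prove such converses.\\

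The first three sections set up the tools. The main one is a criterion (proposition \ref{crit}) which turns the problem into functional equations in the multiplicative group of formal series. We do not use the classifications of \cite{F2,F3,F4}.

The fourth section deals with \emph{strongly connected} systems, in which every unknown depends, directly or not, on every other one. The number $N$ and the sets $J_i$ are arbitrary. Such a system is Hopf if, and only if, it has one of the following forms (theorem \ref{strong}):
\begin{enumerate}
\item \emph{Fundamental:} $f_{i,q}=g_iQ_1^{q_1}\cdots Q_N^{q_N}$. Each $g_i$ is $1$, or $1$ plus a linear form in a block of variables containing $h_i$. Each $Q_k$ is a product of powers of the $g_i$, and of exponentials of the variables $h_i$ for which $g_i=1$.
\item \emph{Cyclic:} $f_{i,q}=1+\sum_{\phi(j)=\phi(i)+q}\alpha_jh_j$, where $\phi$ maps $I$ to a quotient group of $\Z^N$.
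\end{enumerate}
The case $|I|=N=1$ is \cite[theorem 12]{F3}.

From the fifth section on, $N=1$ and the graph of dependence is arbitrary. We first consider \emph{aperiodic} systems, for which each $x_i$ has a non-zero component in every large degree. The Hopf systems of \cite{F2} and of \cite[section 5]{F3} are all of this kind. We prove that the connected aperiodic Hopf systems come from the two families above by an explicit extension procedure, and that this procedure always gives a Hopf system (theorem \ref{aper}).

In the last section we only assume that the unknowns have non-zero components in the degrees divisible by some integer. The series then belong to the same list as in the aperiodic case, and the Hopf property reduces to linear relations (theorem \ref{anch}). We do not classify the remaining non-affine systems. Proposition \ref{wild} shows that no similar list exists for them: they contain essentially arbitrary polynomials.\\

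{\bf Notations.} The base field $K$ has characteristic zero, and $I$ is a finite set. The multiplicative group of the series of $K[[h_j,j\in I]]$ with constant term $1$ is denoted by $\U$; it is divisible. We write $\partial_j=\partial/\partial h_j$, $a_j(F)=\partial_jF(0)$ and $a(F)=(a_j(F))_{j\in I}$, so that $a:\U\to K^I$ is a group morphism. A series $F$ \emph{depends on} $h_j$ if $\partial_jF\neq0$. Statements of \cite{F3} are numbered as in its arXiv version of 2011.

\section{Recalls}

\subsection{Systems on decorated trees}

Fix $N\geq1$ and, for each $i\in I$, a non-empty set $J_i\subseteq\N^N\setminus\{0\}$. Let $J=\{(i,q)\mid i\in I,\ q\in J_i\}$. A vertex decorated by $(i,q)$ has \emph{index} $i$ and \emph{degree} $q$. A rooted tree decorated by $J$ has \emph{type} $(i,n)$ if its root has index $i$ and the degrees of its vertices add up to $n$. There are finitely many trees of each type.

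Let $\h$ be the polynomial algebra on these trees. For $d\in J$, the operator $B_d$ joins the trees of a forest to a new root decorated by $d$. Then $\h$ is a connected graded Hopf algebra, whose coproduct is determined by \cite{CK}:
$$\Delta\circ B_d(y)=B_d(y)\otimes1+(Id\otimes B_d)\circ\Delta(y).$$

Given $f_d\in\U$ for all $d\in J$, the system $(S)$ of the introduction has a unique solution $x=(x_i)_{i\in I}$ in the completion of $\h$. The component of degree $n$ of $x_i$ is denoted by $x_i(n)$, and:
$$\Sigma_i=\{n\mid x_i(n)\neq0\}.$$
The system is \emph{Hopf} if the algebra $\hs$ generated by the $x_i(n)$ is a Hopf subalgebra. It is \emph{affine} if all the $f_d$ are polynomials of degree $\leq1$.\\

{\bf Remark.} These normalizations are those of \cite[section 2.2]{F3} and \cite[section 2.2]{F4}, and cost no generality. In a Hopf system with non-zero unknowns, a series without constant term is zero, the other ones can be rescaled, and two operators of equal degree in one equation then carry the same series.\\

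The \emph{graph} of $(S)$ has vertex set $I$, and an edge of degree $q$ from $i$ to $j$ whenever $f_{i,q}$ depends on $h_j$. We write $i\pth{p}j$ if there is an oriented path from $i$ to $j$, possibly empty, whose degrees add up to $p$. The system is \emph{strongly connected} if there is such a path for all $i,j$. It is \emph{connected} if the underlying unoriented graph is.

\subsection{Elementary differentials}

If a vertex $v$ of a tree $t$ has decoration $d$ and children of indices $j_1,\ldots,j_k$, put $\varphi_v=\partial_{j_1}\cdots\partial_{j_k}f_d$. The \emph{elementary differential} of $t$ is $\Phi_t=\prod_v\varphi_v$. Let $t'$ be a tree whose root has index $j$, and let $t'\curvearrowright_vt$ be the tree obtained by grafting $t'$ on the vertex $v$ of $t$. The Leibniz rule gives:
\begin{equation}\label{graft}
\Phi_{t'}\,\partial_j\Phi_t=\sum_{v\in t}\Phi_{t'\curvearrowright_vt}.
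\end{equation}
This is the classical link between grafting and the pre-Lie product of vector fields \cite{CL}. The next lemma is a form of Butcher's composition rule \cite{Brouder,Butcher}.

\begin{lemma}\label{butcher}
Let $s_t$ be the number of automorphisms of $t$. Summing over the trees whose root has index $i$:
$$x_i=\sum_t\frac{\Phi_t(0)}{s_t}\,t,\qquad\Delta(x_i)=x_i\otimes1+\sum_t\frac{\Phi_t(x)}{s_t}\otimes t.$$
\end{lemma}

\begin{proof} Put $y_i=\Delta(x_i)-x_i\otimes1$. Then $y_i=\sum_q(Id\otimes B_{(i,q)})\big(f_{i,q}(x\otimes1+y)\big)$, so we can write $y_i=\sum_ty_t\otimes t$. Let $t=B_d(t_1^{p_1}\cdots t_k^{p_k})$, with distinct trees $t_l$, and let $r$ be its root. Taylor's formula gives $y_t=\varphi_r(x)\prod_ly_{t_l}^{p_l}/p_l!$. As $s_t=\prod_lp_l!\,s_{t_l}^{p_l}$, we get $y_t=\Phi_t(x)/s_t$ by induction. The first formula follows by applying $\varepsilon\otimes Id$. \end{proof}

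\section{A characterization of Hopf systems}

\subsection{Closed families}

\begin{defi}
A \emph{closed family} consists of sets $D_i\subseteq\N^N\setminus\{0\}$ and series $F_{i,n}\in\U$, for $i\in I$ and $n\in D_i$, with the following property. If $F_{i,n}$ depends on $h_j$ and $m\in D_j$, then $n+m\in D_i$ and:
\begin{equation}\label{closed}
F_{j,m}\,\partial_jF_{i,n}=a_j(F_{i,n})\,F_{i,n+m}.
\end{equation}
\end{defi}

The scalars $a_j(F_{i,n})$ are the structure constants of \cite[proposition 6]{F3}. The next result is an integrated form of that proposition and of its converse.

\begin{prop}\label{crit}
The following assertions are equivalent.
\begin{enumerate}
\item[(a)] $(S)$ is Hopf.
\item[(b)] For each $(i,n)$, there is $F_{i,n}\in\U$ such that $\Phi_t=\Phi_t(0)F_{i,n}$ for all trees $t$ of type $(i,n)$.
\item[(c)] There is a closed family with $J_i\subseteq D_i$ and $F_{i,q}=f_{i,q}$ for all $(i,q)\in J$.
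\end{enumerate}
If they hold, the series $F_{i,n}$ of (b) with $n\in\Sigma_i$ form a family as in (c), called the \emph{canonical family} of $(S)$.
\end{prop}

\begin{proof} (a)$\Rightarrow$(b). The map $F\mapsto F(x)$ is injective. Indeed, choose for each $j$ a one-vertex tree of index $j$, send it to $h_j$, and send all other trees to $0$: this sends $F(x)$ to $F$.

Let $\psi$ be the linear form giving the coefficient of some forest. The component of degree $n$ of $(\psi\otimes Id)\circ\Delta(x_i)$ is $\sum_t\psi(\Phi_t(x))t/s_t$, where $t$ runs over the trees of type $(i,n)$. It belongs to $\hs$. The only linear combinations of trees in $\hs$ are the linear combinations of the $x_j(m)$, so it is a multiple of $x_i(n)$. As $\psi$ is arbitrary, $\Phi_t(x)=\Phi_t(0)Y$, with $Y$ depending only on $(i,n)$. If all the $\Phi_t(0)$ vanish, so do the $\Phi_t$, and we take $F_{i,n}=1$. Otherwise we take $F_{i,n}=\Phi_t/\Phi_t(0)$, for any $t$ with $\Phi_t(0)\neq0$.

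(b)$\Rightarrow$(a). By lemma \ref{butcher}, $\Delta(x_i)=x_i\otimes1+\sum_nF_{i,n}(x)\otimes x_i(n)$. So $\hs$ is a connected graded subbialgebra, hence a Hopf subalgebra.

(b)$\Rightarrow$(c). Take $D_i=\Sigma_i$. One-vertex trees give $J_i\subseteq\Sigma_i$ and $F_{i,q}=f_{i,q}$. If $n\in\Sigma_i$ and $m\in\Sigma_j$, then by (\ref{graft}) the series $F_{j,m}\partial_jF_{i,n}$ is a linear combination of series $\Phi_t$ with $t$ of type $(i,n+m)$. If it is not zero, then $n+m\in\Sigma_i$ and it is a multiple of $F_{i,n+m}$. Constant terms give (\ref{closed}).

(c)$\Rightarrow$(b). Put $V_{i,n}=KF_{i,n}$ if $n\in D_i$, and $V_{i,n}=0$ otherwise. Then $V_{j,m}\partial_jV_{i,n}\subseteq V_{i,n+m}$. We show that $\Phi_t\in V_{i,n}$ for $t$ of type $(i,n)$, by induction on the number of vertices and then on the number of children of the root. One-vertex trees are covered by the hypothesis. Otherwise, $t$ is obtained by grafting a tree $t'$, with root of index $j$, on the root $r$ of a tree $t''$. By (\ref{graft}):
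$$\Phi_t=\Phi_{t'}\partial_j\Phi_{t''}-\sum_{v\neq r}\Phi_{t'\curvearrowright_vt''},$$
and the induction hypothesis applies to all the trees on the right. \end{proof}

By (b), a system is Hopf if, and only if, its connected components are.

\subsection{First consequences}

\begin{lemma}\label{transport}
Let $(S)$ be Hopf, with canonical family $(F_{i,n})$.
\begin{enumerate}
\item If $i\pth{p}j$, then $p+\Sigma_j\subseteq\Sigma_i$, and there is $U\in\U$ such that $F_{i,p+m}=UF_{j,m}$ for all $m\in\Sigma_j$. If $(S)$ is affine, then $U=1$.
\item If $\partial_j\partial_kf_{i,q}\neq0$, then $q+\Sigma_j+\Sigma_k\subseteq\Sigma_i$, and there is $U\in\U$ such that $F_{i,q+m+m'}=UF_{j,m}F_{k,m'}$ for all $m\in\Sigma_j$, $m'\in\Sigma_k$.
\item If $i\pth{p}i$ with $p\neq0$, then $\Sigma_i$ contains all the positive multiples of $p$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. For one edge this is (\ref{closed}), with $U=\partial_jf_{i,p}/a_j(f_{i,p})$. We then compose along the path.

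2. Choose trees $t,t'$ of types $(j,m),(k,m')$ with $\Phi_t,\Phi_{t'}\neq0$. The elementary differential of $B_{(i,q)}(tt')$ is a non-zero multiple of $(\partial_j\partial_kf_{i,q})F_{j,m}F_{k,m'}$, and we apply (b).

3. The last edge of the path starts from some $j$ and has a degree $q\in J_j\subseteq\Sigma_j$. As $i\pth{p-q}j$, the first point gives $p\in\Sigma_i$. It also gives $p+\Sigma_i\subseteq\Sigma_i$. \end{proof}

\begin{prop}\label{affine}
An affine system is Hopf if, and only if, $f_{j,q}=f_{j',q'}$ whenever there are paths $i\pth{p}j$ and $i\pth{p'}j'$ with $p+q=p'+q'$. Each series of its canonical family is then one of the $f_d$.
\end{prop}

\begin{proof} Here $\Phi_t=0$ unless $t$ is a ladder whose decorations follow a path of the graph. In that case $\Phi_t$ is a non-zero multiple of the series attached to the leaf. So the condition is (b). \end{proof}

\section{Fundamental and cyclic systems}

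\subsection{Frames}

\begin{defi}
A \emph{frame} on $I$ consists of the following data.
\begin{enumerate}
\item A subset $W=W_0\sqcup W_1\sqcup\cdots\sqcup W_r$ of $I$, where $r\geq0$ and $W_1,\ldots,W_r$ are non-empty.
\item For $1\leq b\leq r$, a linear form $u_b=\sum_{j\in W_b}\alpha_jh_j$, with all $\alpha_j\neq0$. We put:
$$\LL=\Vect(h_j\mid j\in W_0)+\Vect(\ln(1+u_b)\mid1\leq b\leq r),\qquad\M=\exp(\LL).$$
\item Series $g_j\in\M$, $j\in I$, with $g_j=1$ if $j\in W_0$ and $g_j=1+u_b$ if $j\in W_b$, $b\geq1$. For $j\notin W$, $g_j$ is an arbitrary element of $\M$.
\end{enumerate}
\end{defi}

For any family $(g_j)_{j\in I}$ of elements of $\U$, consider the equations in $G\in\U$:
\begin{equation}\label{eigen}
\forall j\in I,\quad g_j\,\partial_jG=a_j(G)\,G.
\end{equation}
They mean that $d\ln G=\sum_ja_j(G)\,dh_j/g_j$. So their solutions form a subgroup of $\U$, and a solution $G$ is determined by $a(G)$. If the $g_j$ come from a frame, every element of $\M$ is a solution.

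More generally, for $G\in\U$, consider the following equations, which are linear in $F$:
\begin{equation}\label{prim}
\forall j\in I,\quad g_j\,\partial_jF=a_j(F)\,G.
\end{equation}
Put $c_{jk}=a_k(g_j)$. If (\ref{prim}) holds, the symmetry of $\partial_k\partial_jF(0)$ gives:
\begin{equation}\label{sym}
a_j(F)\big(a_k(G)-c_{jk}\big)=a_k(F)\big(a_j(G)-c_{kj}\big).
\end{equation}

The next lemma plays the role that the classification of pre-Lie algebras with affine structure constants plays in \cite{F4}. The blocks $W_b$ correspond to the dilatations of \cite{F2}.

\begin{lemma}\label{frame}
Let $g_j\in\U$ for $j\in I$, and let $\G$ be a set of solutions of (\ref{eigen}) containing all the $g_j$. Let $W$ be the set of indices $j$ such that $a_j(G)\neq0$ for some $G\in\G$. Then $W$ and the $g_j$ are part of a frame such that $\G\subseteq\M$.
\end{lemma}

\begin{proof} With $F=G$, (\ref{sym}) becomes:
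\begin{equation}\label{sym2}
\forall G\in\G,\quad a_j(G)c_{jk}=a_k(G)c_{kj}.
\end{equation}
Note that $c_{jk}=0$ if $k\notin W$. For $j,k\in W$, write $j\sim k$ if $c_{jk}\neq0$. In this case (\ref{sym2}) shows that $c_{kj}\neq0$, and that $a_j$ and $a_k$ vanish at the same elements of $\G$. So $\sim$ is symmetric. It is transitive: if $i\sim j\sim k$, then $a_j(g_i)\neq0$, so $a_k(g_i)\neq0$. Put $W_0=\{j\in W\mid g_j=1\}$; these are the elements related to no other element, nor to themselves. Then $\sim$ is an equivalence relation on $W\setminus W_0$. Let $W_1,\ldots,W_r$ be its classes, and put $\alpha_j=c_{jj}\neq0$ for $j\in W\setminus W_0$.

If $j\sim k$, then (\ref{sym2}) with $G=g_k$ gives $c_{jk}=\alpha_k$. So $a(g_j)$, and therefore $g_j$, is the same for all $j\in W_b$. For such a $j$, (\ref{eigen}) now reads $\partial_kg_j=\alpha_k$ if $k\in W_b$, and $\partial_kg_j=0$ otherwise. Hence $g_j=1+u_b$.

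Let $G\in\G$. By (\ref{sym2}), there are scalars $\sigma_b$ such that $a_j(G)=\sigma_b\alpha_j$ for $j\in W_b$. So:
$$d\ln G=\sum_{j\in W_0}a_j(G)\,dh_j+\sum_{b=1}^r\sigma_b\frac{du_b}{1+u_b},$$
and $G\in\M$. In particular, all the $g_j$ belong to $\M$. \end{proof}

\begin{lemma}\label{solve}
Fix a frame and $G\in\M$. The set of solutions $F\in\U$ of (\ref{prim}) is:
$$\E(G)=\begin{cases}
1+K(G-1)+\Vect(h_j\mid g_j=G)&\mbox{if }G\neq1,\\
1+\LL+\Vect(h_j\mid g_j=1)&\mbox{if }G=1.
\end{cases}$$
\end{lemma}

\begin{proof} The series $1$, $G$, and $h_j$ with $g_j=G$ satisfy (\ref{prim}), and so do the elements of $\LL$ if $G=1$. This gives one inclusion.

Let $F$ be a solution, and put $\nu_j=a_j(F)$, $\mu_j=a_j(G)$. After subtracting the terms $\nu_jh_j$ with $g_j=G$, we may assume:
$$(*)\qquad g_j=G\ \Longrightarrow\ \nu_j=0.$$
If $j\notin W$, then $\mu_j=c_{kj}=0$, so (\ref{sym}) gives $\nu_j(a(G)-a(g_j))=0$. If $\nu_j\neq0$, this forces $g_j=G$, contradicting $(*)$. So $\nu_j=0$.

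Write $\mu_j=\sigma_b\alpha_j$ for $j\in W_b$, $b\geq1$. For $j,k\in W$, (\ref{sym}) reads:
\begin{align*}
(\sigma_b-1)(\nu_j\alpha_k-\nu_k\alpha_j)&=0&&\mbox{if $j,k\in W_b$ for some $b\geq1$},\\
\nu_j\mu_k-\nu_k\mu_j&=0&&\mbox{otherwise}.
\end{align*}
Suppose that $\nu$ is not proportional to $\alpha$ on some $W_b$, $b\geq1$. The first line gives $\sigma_b=1$, and the second gives $\mu_k=0$ for $k\notin W_b$. Then $G=1+u_b$, so $\nu$ vanishes on $W_b$ by $(*)$: a contradiction.

Thus $\nu$ is proportional to $\alpha$ on each of these sets. It follows that $\sum_j\nu_jdh_j/g_j=dL$ for some $L\in\LL$, and that $\nu_j\mu_k=\nu_k\mu_j$ for all $j,k$. If $G=1$, then $F=1+L$. Otherwise $\mu\neq0$, so $\nu=\kappa\mu$ for a scalar $\kappa$; then $dF=\kappa\,dG$ and $F=1+\kappa(G-1)$. \end{proof}

Series of these forms first appeared, for operators of degree $1$, in \cite{F2}.

\subsection{Two families of Hopf systems}

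\begin{defi}\label{families}
\begin{enumerate}
\item $(S)$ is \emph{fundamental} if there are a frame with $W=I$ and series $Q_1,\ldots,Q_N\in\M$ such that, for all $(i,q)\in J$:
$$f_{i,q}=g_iQ^q,\qquad\mbox{where }Q^q=Q_1^{q_1}\cdots Q_N^{q_N}.$$
\item $(S)$ is \emph{cyclic} if there are a subgroup $\Lambda$ of $\Z^N$, a map $\phi:I\to\Z^N/\Lambda$ and scalars $\alpha_j$, possibly zero, such that, for all $(i,q)\in J$:
$$f_{i,q}=1+\ell_{\phi(i)+q},\qquad\mbox{where }\ell_\gamma=\sum_{\phi(j)=\gamma}\alpha_jh_j.$$
\end{enumerate}
\end{defi}

The names are borrowed from \cite{F2,F3,F4}, where systems of these two kinds are constructed.

\begin{prop}\label{suff}
Fundamental systems and cyclic systems are Hopf.
\end{prop}

\begin{proof} Define $F_{i,n}$ for all $n\neq0$ by the formula giving $f_{i,q}$. In the fundamental case, (\ref{closed}) is (\ref{eigen}) for $G=F_{i,n}$, multiplied by $Q^m$. In the cyclic case, if $F_{i,n}$ depends on $h_j$, then $\partial_jF_{i,n}=\alpha_j$ and $\phi(j)=\phi(i)+n$, so $F_{j,m}=F_{i,n+m}$. In both cases the family is closed. \end{proof}

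\section{Case of strongly connected systems}

\begin{theo}\label{strong}
Let $N\geq1$. A strongly connected system is Hopf if, and only if, it is fundamental or cyclic. More precisely, a strongly connected Hopf system is cyclic if it is affine, and fundamental otherwise.
\end{theo}

\begin{proof} By proposition \ref{suff}, only the second sentence needs a proof.

\emph{Affine case.} Fix $o\in I$. The degrees of the paths from $o$ to $o$ form a monoid $C$; put $\Lambda=C-C$. Two paths from $o$ to $j$ can be closed by the same return path, so their degrees have the same class $\phi(j)$ modulo $\Lambda$.

Let $(j,q),(j',q')\in J$ satisfy $\phi(j)+q=\phi(j')+q'$, and choose paths $o\pth{p}j$ and $o\pth{p'}j'$. There are $c,c'\in C$ with $c+p+q=c'+p'+q'$, so $f_{j,q}=f_{j',q'}$ by proposition \ref{affine}. Hence $f_{j,q}=1+\ell_{\phi(j)+q}$ for certain linear forms $\ell_\gamma$, the unused ones being set to $0$. If $f_{j,q}$ depends on $h_k$, then $\phi(k)=\phi(j)+q$. So $\ell_\gamma$ only involves variables $h_k$ with $\phi(k)=\gamma$, and $(S)$ is cyclic.

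\emph{Non-affine case.} Choose $i,q,j,k$ with $\partial_j\partial_kf_{i,q}\neq0$, and paths from $j$ and from $k$ to $i$. By the first two points of lemma \ref{transport}, there are $p\in\N^N$ and $U\in\U$ such that:
$$\forall m,m'\in\Sigma_i,\qquad p+m+m'\in\Sigma_i\quad\mbox{and}\quad F_{i,p+m+m'}=UF_{i,m}F_{i,m'}.$$
In other words, $p+\Sigma_i$ is a semigroup, and $\chi(p+m)=UF_{i,m}$ defines a morphism from this semigroup to $\U$. It extends to the group of differences, and then to $\Z^N$ since $\U$ is divisible. Applying lemma \ref{transport} to a path from $i$ to any $l\in I$, we find $g_l\in\U$ such that:
$$\forall n\in\Sigma_l,\quad F_{l,n}=g_l\,\chi(n).$$

Let $\G$ be the group of solutions of (\ref{eigen}) for these series $g_l$. Dividing (\ref{closed}) by $\chi(m)$ shows that all the $F_{l,n}$ belong to $\G$. The graph is strongly connected and has an edge, so each $l$ lies on a closed path of some degree $e\neq0$. By lemma \ref{transport}, $e$ and $2e$ belong to $\Sigma_l$, so $g_l=F_{l,e}^2/F_{l,2e}\in\G$.

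Lemma \ref{frame} now gives a frame with $\G\subseteq\M$. Each variable occurs in some $f_d\in\G$, so $W=I$. Finally, $\chi(n)=f_{l,n}/g_l\in\M$ for all $(l,n)\in J$. The restriction of $\chi$ to the group generated by the sets $J_l$ thus takes its values in the divisible group $\M$, and it extends to a morphism $n\mapsto Q^n$ from $\Z^N$ to $\M$. So $(S)$ is fundamental. \end{proof}

For systems of the form used in physics, the Hopf property is therefore equivalent to the existence of invariant charges:

\begin{cor}
Let $(S)$ be strongly connected and not affine, with $f_{i,q}=\prod_j(1+h_j)^{\mu_j(i,q)}$. It is Hopf if, and only if, there are scalars $s_{jk}$ such that $\mu_j(i,q)=\delta_{i,j}+\sum_ks_{jk}q_k$ for all $j\in I$, $(i,q)\in J$.
\end{cor}

\begin{proof} If $(S)$ is Hopf, it is fundamental. For each $j$, (\ref{eigen}) applied to a series $f_d$ depending on $h_j$ gives $g_j=1+h_j$. So each $Q_k$ has the form $\prod_j(1+h_j)^{s_{jk}}$. The converse follows from proposition \ref{suff}. \end{proof}

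{\bf Examples.} \begin{enumerate}
\item The system (\ref{phi4}) is fundamental, with $g_1=1+h_1$, $g_2=1-h_2$ and $Q=g_1g_2^{-2}$.
\item A single equation is always strongly connected. For $N=1$, the fundamental case gives $f_q=(1-\mu h)^{1+sq}$ or $f_q=e^{\lambda qh}$. The cyclic case gives $f_q=1+\alpha h$ if $m\mid q$, and $f_q=1$ otherwise. This is \cite[theorem 12]{F3}.
\end{enumerate}

\section{Case of aperiodic systems}

From now on $N=1$. We say that $(S)$ is \emph{aperiodic} if each $\Sigma_i$ contains all large integers.

By lemma \ref{transport}, a Hopf system is aperiodic as soon as every vertex has a path to a vertex whose closed paths have degrees with greatest common divisor $1$. It is also aperiodic if $1\in J_i$ and $f_{i,1}\neq1$ for all $i$, as in \cite{F2,F3}. Indeed, each $\Sigma_i$ then contains $1$ and some set $1+\Sigma_j$, so $\Sigma_i=\N^*$.

\subsection{Extended systems}

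A \emph{model} on $I$ consists of a subset $W$ of $I$, series $G_{i,n}$ and affine spaces $\E_{i,n}$, for $i\in I$ and $n\geq1$, of one of the following two kinds.
\begin{enumerate}
\item \emph{Fundamental model.} Take a frame on $I$, with subset $W$, and $Q\in\M$. Put:
$$G_{i,n}=g_iQ^n,\qquad\E_{i,n}=\E(G_{i,n}).$$
\item \emph{Cyclic model.} Take $M\geq1$, $\phi:I\to\Z/M\Z$ and scalars $\alpha_j$. Put $W=\{j\mid\alpha_j\neq0\}$ and, with $\ell_\gamma$ as in definition \ref{families}:
$$G_{i,n}=1+\ell_{\phi(i)+n},\qquad\E_{i,n}=1+\Vect(h_j\mid\phi(j)=\phi(i)+n).$$
\end{enumerate}
In both cases, $G_{i,n}$ belongs to $\E_{i,n}$ and only involves variables indexed by $W$. Moreover, by lemma \ref{solve} in the first case and directly in the second:
\begin{equation}\label{model}
\forall F\in\E_{i,n},\ \forall j\in I,\ \forall m\geq1,\qquad G_{j,m}\,\partial_jF=a_j(F)\,G_{i,n+m}.
\end{equation}
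Consequently, if $F_{i,n}\in\E_{i,n}$ depends on $h_j$, then (\ref{closed}) is equivalent to:
\begin{equation}\label{ratio}
\frac{F_{i,n+m}}{G_{i,n+m}}=\frac{F_{j,m}}{G_{j,m}}.
\end{equation}

\begin{defi}\label{ext}
Fix a model. For $i\in W$, choose any non-empty $J_i\subseteq\N^*$ and put $f_{i,q}=G_{i,q}$. This gives a fundamental or cyclic system on $W$, possibly empty. Then add the indices of $I\setminus W$ one at a time, in any order. If $(F_{j,m})$ is the canonical family of the system already built, the equation of the next index $i$ is obtained as follows.
\begin{enumerate}
\item Choose $n_0\geq0$, and put $P_n=G_{i,n}$ for $n>n_0$.
\item For $n=n_0,n_0-1,\ldots,1$, call an earlier index $j$ \emph{allowed} if $P_{n+m}/G_{i,n+m}=F_{j,m}/G_{j,m}$ for all $m\in\Sigma_j$. Choose any $P_n\in\E_{i,n}$ which only involves variables with allowed indices.
\item Choose any non-empty $J_i\subseteq\N^*$, and put $f_{i,q}=P_q$ for $q\in J_i$.
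\end{enumerate}
The result is an \emph{extended fundamental} or \emph{extended cyclic} system, according to the model.
\end{defi}

The proof below shows that all the intermediate systems are Hopf, so their canonical families exist. The construction meets no obstruction: the possible $P_n$ form an affine space containing $1$. Each test in the second step is finite, as both ratios equal $1$ for large $m$.

\subsection{Classification}

\begin{theo}\label{aper}
Extended fundamental and extended cyclic systems are Hopf. Conversely, a connected aperiodic Hopf system is extended cyclic if it is affine, and extended fundamental otherwise.
\end{theo}

\begin{proof} The system on $W$ is Hopf by proposition \ref{suff}, with $F_{j,m}=G_{j,m}$. When $i$ is added, we enlarge the canonical family of the previous system by $D_i=\N^*$ and $F_{i,n}=P_n$. No series depends on $h_i$, so we only have to check (\ref{ratio}) when $P_n$ depends on $h_j$. If $n\leq n_0$, it holds by construction. If $n>n_0$, then $j\in W$ and both sides equal $1$. The enlarged family is closed, so the new system is Hopf.

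Conversely, let $(S)$ be connected, aperiodic and Hopf, with canonical family $(F_{i,n})$. We first find a model such that:
\begin{enumerate}
\item[(A)] $F_{i,n}=G_{i,n}$ for all $i$ and all large $n$;
\item[(B)] $F_{i,n}\in\E_{i,n}$ for all $i$ and all $n\in\Sigma_i$;
\item[(C)] for each $j\in W$, there is $i$ such that $G_{i,n}$ depends on $h_j$ for infinitely many $n$.
\end{enumerate}

\emph{First step: the model in the non-affine case.} Let $\partial_j\partial_kf_{i,q}\neq0$. By lemma \ref{transport}, $F_{j,m+1}F_{k,m'}=F_{j,m}F_{k,m'+1}$ for large $m,m'$. So $F_{j,m+1}/F_{j,m}$ is equal to a fixed $Q\in\U$ for large $m$. By the same lemma this property passes along edges, in both directions, with the same $Q$. As $(S)$ is connected, there are $g_l\in\U$ such that $F_{l,n}=g_lQ^n$ for all $l$ and all large $n$. Taking $m$ large in (\ref{closed}), we get:
\begin{equation}\label{key}
\forall i,j\in I,\ \forall n\in\Sigma_i,\qquad g_j\,\partial_jF_{i,n}=a_j(F_{i,n})\,g_iQ^n.
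\end{equation}
For large $n$, this says that $g_iQ^n$ satisfies (\ref{eigen}). The solutions of (\ref{eigen}) form a group, so $Q$ and the $g_i$ are solutions. Lemma \ref{frame}, applied to $\G=\{Q\}\cup\{g_i\mid i\in I\}$, gives a fundamental model satisfying (A). Assertion (B) follows from (\ref{key}) and lemma \ref{solve}. If $j\in W$, then for a suitable $i$ the affine function $n\mapsto a_j(G_{i,n})=a_j(g_i)+na_j(Q)$ is not zero. This gives (C).

\emph{Second step: the model in the affine case.} By lemma \ref{transport} and connectedness, the sequences $(F_{i,n})_n$ are, for large $n$, shifts of one another. The graph has a vertex without outgoing edge, whose sequence is constant, or a non-empty closed path, whose vertices have eventually periodic sequences. The $F_{i,n}$ are affine by proposition \ref{affine}. So there are a sequence of linear forms $(\ell_\gamma)_{\gamma\in\Z/M\Z}$, of minimal period $M$, and a map $\phi:I\to\Z/M\Z$, such that $F_{i,n}=1+\ell_{\phi(i)+n}$ for large $n$.

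If $n\in\Sigma_i$ and $F_{i,n}$ depends on $h_j$, then (\ref{closed}) gives $\ell_{\phi(i)+n+m}=\ell_{\phi(j)+m}$ for large $m$. By minimality of $M$, $\phi(j)=\phi(i)+n$. In particular, $\ell_\gamma$ only involves variables $h_j$ with $\phi(j)=\gamma$. We obtain a cyclic model satisfying (A), (B) and (C).

\emph{Third step: the equations indexed by $W$.} Put $\rho_{i,n}=F_{i,n}/G_{i,n}$ for $n\in\Sigma_i$. By (B) and (\ref{ratio}):
\begin{equation}\label{rho}
\mbox{if $F_{i,n}$ depends on $h_j$ and $m\in\Sigma_j$, then }\rho_{i,n+m}=\rho_{j,m}.
\end{equation}
If $j\in W$, (C) allows us to take $n$ arbitrarily large here, so $\rho_{j,m}=1$ for all $m\in\Sigma_j$ by (A). Hence $f_{j,q}=G_{j,q}$ for all $j\in W$, $q\in J_j$.

\emph{Last step: the other equations.} Consider a closed path of degree $p>0$. For each of its vertices $j$, (\ref{rho}) gives $\rho_{j,m+p}=\rho_{j,m}$, so $\rho_{j,m}=1$ for all $m\in\Sigma_j$ by (A). The series of these vertices therefore only involve variables indexed by $W$, and the path lies in $W$.

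So we can order $I\setminus W$ in such a way that every edge starting from $i\notin W$ ends in $W$ or at an earlier index. For such an $i$, put $P_n=F_{i,n}$ if $n\in\Sigma_i$, and $P_n=1$ otherwise. Then $P_n\in\E_{i,n}$, and $P_n=G_{i,n}$ for large $n$. As $F_{i,n}$ is a multiple of an elementary differential, it only involves variables whose indices end a non-empty path from $i$. These indices are earlier than $i$, and they are allowed by (\ref{rho}). So the equation of $i$ is obtained as in definition \ref{ext}. \end{proof}

{\bf Example.} The following system is Hopf for all $\kappa,\kappa'\in K$:
$$\left\{\begin{array}{rcl}
x_1&=&B_{(1,2)}(e^{2x_1})+B_{(1,3)}(e^{3x_1}),\\[1mm]
x_0&=&B_{(0,1)}(1+\kappa x_1)+B_{(0,2)}\big(1+\kappa'(e^{x_1}-1)\big)+B_{(0,3)}(e^{2x_1}).
\end{array}\right.$$
Here $W=W_0=\{1\}$, $Q=e^{h_1}$, $g_0=e^{-h_1}$ and $n_0=2$. The index $1$ is allowed at both steps because $1\notin\Sigma_1$. In contrast with the setting of \cite{F3}, the series of lowest degree of the equations do not determine the other ones.\\

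{\bf Remark.} In \cite[theorem 23-4 and proposition 25]{F3}, the series $g_i$ of an extension vertex is given as $Q^{-1}$. This has to be amended: if $f_{i,1}$ is affine and depends on $h_j$, then (\ref{key}) gives $g_i=g_jQ^{-1}$. For example, take $f_{1,1}=(1-h_1)^{-1}$ and $f_{0,1}=1+h_1$, so that $Q=(1-h_1)^{-2}$. Then (\ref{closed}) forces $f_{0,2}=(1-h_1)^{-1}$, which is not $Q$.

\section{Generalization to periodic systems}

\subsection{Anchored systems}

An index $j$ is \emph{anchored} if $\Sigma_j$ contains all the positive multiples of some integer $M\geq1$. The system is \emph{anchored} if $j$ is anchored whenever $h_j$ occurs in one of its series. Aperiodic systems are anchored. By lemma \ref{transport}, so are the Hopf systems in which every vertex lies on a non-empty closed path. For a vertex $v$ of a tree, let $d(v)$ be its decoration and $i(v)$ its index.

\begin{theo}\label{anch}
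An anchored system is Hopf if, and only if, there are a frame and series $G_d\in\M$, $d\in J$, such that:
\begin{enumerate}
\item $f_d\in\E(G_d)$ for all $d\in J$;
\item for each $(i,n)$, the following vector is the same for all the trees $t$ which appear in $x_i(n)$:
$$\lambda(t)=\sum_{v\ \mathrm{leaf}}a(f_{d(v)})+\sum_{v\ \mathrm{not\ a\ leaf}}a(G_{d(v)})-\sum_{v\neq\mathrm{root}}a(g_{i(v)}).$$
\end{enumerate}
\end{theo}

\begin{proof} \emph{The first condition is necessary.} Let $(S)$ be Hopf, and let $T$ be the set of indices of the variables occurring in $(S)$. The canonical family only involves these variables. Choose $M$ such that $M\N^*\subseteq\Sigma_j$ for all $j\in T$.

Let $j\in T$. Either $F_{j,kM}=1$ for all $k$, or some $F_{j,k_0M}$ depends on a variable $h_l$. In the second case, (\ref{closed}) gives $F_{j,(k_0+k)M}=UF_{l,kM}$ for all $k\geq1$, with $U$ independent of $k$, and we repeat the argument with $l$. We end either at a constant sequence or at an index already met. In both cases there are $c\geq1$ and $V\in\U$ such that $F_{j,(k+c)M}=VF_{j,kM}$ for large $k$. After replacing $M$ by a suitable multiple, we thus have $g_j,V_j\in\U$ such that:
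$$\forall j\in T,\ \forall k\geq1,\qquad F_{j,kM}=g_jV_j^k.$$
Put $g_j=1$ for $j\notin T$, and let $\G$ be the group of solutions of (\ref{eigen}).

Let $F=F_{i,n}$ be non-constant. For each $j$ such that $F$ depends on $h_j$, (\ref{closed}) gives:
$$\forall k\geq1,\qquad F_{i,n+kM}=\frac{g_j\partial_jF}{a_j(F)}\,V_j^k.$$
So $(F_{i,n+kM})_{k\geq1}$ is a geometric sequence in $\U$, and $F$ satisfies (\ref{prim}) with $G$ equal to:
$$G_{i,n}=F_{i,n+M}^2/F_{i,n+2M}.$$
If the sequence is geometric from $k=0$ on, then $G_{i,n}=F$, so $F\in\G$. As $1\in\G$, we conclude that every term of a geometric sequence of the form $(F_{i,n+kM})_{k\geq0}$ belongs to $\G$.

It follows that $g_j=F_{j,M}^2/F_{j,2M}\in\G$ for $j\in T$, and that $G_{i,n}\in\G$ whenever $F_{i,n}$ is non-constant. Lemmas \ref{frame} and \ref{solve} now give the first condition, with $G_d=1$ when $f_d=1$.

\emph{Under the first condition, the second one is equivalent to the Hopf property.} By (\ref{prim}) and (\ref{eigen}), $\partial_{j_1}\cdots\partial_{j_k}f_d$ is a scalar multiple of $G_d/(g_{j_1}\cdots g_{j_k})$ for all $k\geq1$. Hence $\Phi_t=\Phi_t(0)F_t$, where:
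$$F_t=\prod_{v\ \mathrm{leaf}}f_{d(v)}\prod_{v\ \mathrm{not\ a\ leaf}}G_{d(v)}\prod_{v\neq\mathrm{root}}g_{i(v)}^{-1},\qquad a(F_t)=\lambda(t).$$
By proposition \ref{crit}, $(S)$ is Hopf if, and only if, $F_t$ only depends on the type of $t$ among the trees with $\Phi_t(0)\neq0$. This implies the second condition.

Conversely, assume the second condition, and let $\mathfrak{m}$ be the ideal generated by the variables. We show by induction on $e$ that, for these trees, $F_t$ modulo $\mathfrak{m}^e$ only depends on the type of $t$. This is clear for $e=1$. Let $t$ have type $(i,n)$. For $j\in I$, fix $q\in J_j$, and let $t_v$ be obtained by grafting a leaf decorated by $(j,q)$ on the vertex $v$ of $t$. By (\ref{graft}):
$$f_{j,q}\,\partial_jF_t=\sum_v\frac{\Phi_{t_v}(0)}{\Phi_t(0)}F_{t_v}.$$
The trees $t_v$ have type $(i,n+q)$, and the coefficients add up to $a_j(F_t)$, which only depends on $(i,n)$. By the induction hypothesis, $\partial_jF_t$ modulo $\mathfrak{m}^e$ only depends on $(i,n)$. This holds for all $j$, which gives the assertion for $e+1$. \end{proof}

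{\bf Example.} Let $s,c\in K$, with $1+2s\neq0$, and consider:
$$\left\{\begin{array}{rcl}
x_1&=&B_{(1,2)}\big((1+x_1)^{1+2s}\big),\\[1mm]
x_2&=&B_{(2,1)}\big((1+x_3)(1+x_1)^{s+c}\big),\\[1mm]
x_3&=&B_{(3,1)}\big((1+x_2)(1+x_1)^{s-c}\big).
\end{array}\right.$$
Take $g_j=1+h_j$ and $G_d=f_d$. In a tree appearing in $x_2(n)$, the vertices of indices $2$ and $3$ form an alternating chain, whose length has the parity of $n$. So $\lambda(t)=(sn,1,0)$ if $n$ is even, and $\lambda(t)=(sn+c,0,1)$ if $n$ is odd. The case of $x_3$ is symmetric, and $\lambda(t)=(1+sn,0,0)$ for $x_1$. By the second part of the proof, the system is Hopf. It is anchored, and it mixes the cyclic and fundamental behaviours.

\subsection{Systems which are not anchored}

Applying proposition \ref{crit} to the trees of height at most $1$, we see that the set of monomials of any series of a Hopf system is closed under division. For polynomials, there is no other general restriction.

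\begin{prop}\label{wild}
Let $q_1,\ldots,q_r\geq1$, and put $|p|=\sum_jp_jq_j$ for $p\in\N^r$. Let $P\in K[h_1,\ldots,h_r]$ with $P(0)=1$, and let $M>|p|$ for all the monomials $h^p$ of $P$. The system
$$x_w=B_{(w,M)}(e^{Mx_w}),\qquad x_j=B_{(j,q_j)}(e^{q_jx_w})\ \ (1\leq j\leq r),\qquad x_0=B_{(0,1)}(P(x_1,\ldots,x_r))$$
is Hopf if, and only if, for each $e$, the non-zero derivatives $\partial^pP$ with $|p|=e$ are proportional and have non-zero constant terms.

In particular, every non-constant polynomial with constant term $1$, whose set of monomials is closed under division, occurs in a connected Hopf system without constant series.
\end{prop}

\begin{proof} If $t$ has type $(w,n)$ or $(j,n)$ with $1\leq j\leq r$, then $\Phi_t\in Ke^{nh_w}$. In the second case, $\Phi_t\neq0$ implies $n\equiv q_j\pmod M$.

Let $t$ have type $(0,n)$, with $\Phi_t\neq0$, and let $p_j$ be the number of children of index $j$ of its root. Then $\Phi_t$ is a non-zero multiple of $e^{(n-1)h_w}\partial^pP$. Moreover $|p|<M$ and $|p|\equiv n-1\pmod M$, so $n$ determines $|p|$. Every $p$ with $\partial^pP\neq0$ is obtained with $n=|p|+1$, by taking leaves as children. So the stated condition is assertion (b) of proposition \ref{crit}.

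For the last statement, take $q_j=b^{j-1}$, where $b$ exceeds the degree of $P$. The integers $|p|$ with $\partial^pP\neq0$ are then distinct. \end{proof}

{\bf Remark.} Let $A$ be a finite-dimensional graded commutative algebra, generated by elements $y_j$ of degree $q_j$, whose homogeneous components have dimension $\leq1$. Let $\psi$ be a linear form on $A$ with $\psi(1)=1$, which vanishes on no non-zero component. Then $P=\psi(\exp\sum_jh_jy_j)$ satisfies the condition of proposition \ref{wild}, and $P$ determines $A$. A classification of all Hopf systems would thus include the truncations of Arnold's $\mathcal{A}$-graded algebras. These algebras already have moduli for the degrees $1,3,4,7$ \cite[theorem 2.1]{Sturmfels}.

\end{document}
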